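\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}} \nc{\hg}{\mathfrak{h}}
\nc{\qg}{\mathfrak{q}} \nc{\lgo}{\mathfrak{l}} \nc{\zg}{\mathfrak{z}} \nc{\fg}{\mathfrak{f}}
\nc{\ag}{\mathfrak{a}} \nc{\sg}{\mathfrak{s}} \nc{\sug}{\mathfrak{su}} \nc{\sog}{\mathfrak{so}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\ZZ}{\mathbb{Z}} \nc{\mca}{\mathcal{M}}
\nc{\SO}{\mathrm{SO}} \nc{\Spe}{\mathrm{Sp}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}} \nc{\uno}{\mathbf{1}}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}} \nc{\tr}{\operatorname{tr}}
\nc{\sym}{\operatorname{sym}} \nc{\scalar}{\operatorname{Sc}} \nc{\ricci}{\operatorname{Rc}}
\nc{\kil}{\operatorname{B}} \nc{\cas}{\operatorname{C}} \nc{\lic}{\operatorname{L}}
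\nc{\proy}{\operatorname{pr}} \nc{\coind}{\operatorname{coind}} \nc{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the coindex of naturally reductive Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a non-flat naturally reductive Einstein metric on a compact homogeneous space $M=G/K$. We prove that if $g$ has coindex $c$ as a critical point of the scalar curvature on $G$-invariant metrics, then a semisimple normal subgroup of $G$ with at most $c+1$ simple factors is transitive on $M$. If $g$ is normal, then $G$ itself has at most $c+1$ simple factors, unless a group manifold $F\times F/\Delta F$ splits off locally. Both bounds are sharp and use no classification. We also exhibit a homogeneous space with two non-homothetic $G$-stable Einstein metrics.
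\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $M=G/K$ be a homogeneous space of a compact connected Lie group $G$ acting almost effectively. The invariant Einstein metrics of volume one are the critical points of the scalar curvature
$$
\scalar:\mca_1^G\longrightarrow\RR
$$
on the manifold of $G$-invariant metrics of volume one. The purpose of this paper is to show that, at the naturally reductive critical points, the simple factors of $G$ force directions along which $\scalar$ increases. All Einstein metrics below are non-flat, so $\ricci(g)=\rho g$ with $\rho>0$.

The {\it coindex} $\coind_G(g)$ is the largest dimension of a subspace on which the Hessian $\scalar''_g$ is positive definite. Following J. Lauret \cite{L}, $g$ is called {\it $G$-unstable} if $\coind_G(g)>0$, and {\it $G$-stable} if $\scalar''_g$ is negative definite on the invariant TT-tensors. A $G$-unstable metric is linearly unstable in the usual sense, and it is dynamically unstable under the Ricci flow (see \cite[Theorem 1.3]{Kr}).

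For a naturally reductive metric, the Lichnerowicz Laplacian $\lic_\pg$ on invariant tensors, which determines $\scalar''_g$, is given in \cite[\S5]{L}. Its matrix is computed in \cite[Theorem 5.3]{L} when the isotropy representation is multiplicity-free (see \cite{LW1} for arbitrary invariant metrics). What is known about the resulting stability types depends strongly on whether $G$ is simple:

\begin{enumerate}[{\small $\bullet$}]
\item If $G$ is simple, then $g$ is a multiple of the standard metric and the spaces are classified \cite{Wo,WZ1}. Their $G$-stability types were tabulated by E. Lauret and J. Lauret \cite{LL}, with the exception of one family, and Schwahn \cite{S} proved that many of them are linearly stable.

\item If $G$ is not simple, then there is no classification, even of the standard Einstein metrics. In \cite[Proposition 7.2]{L}, Jensen's metrics on a simple group $H$, which are normal for $G=H\times L$, are shown to have coindex equal to the number of simple factors of $L$. It is assumed there that $H/L$ is isotropy irreducible and that all the simple factors of $L$ have the same Killing ratio.

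\item The work closest to ours is by Guti\'errez and Lauret \cite{GL}. They prove that a standard Einstein metric is $G$-unstable if $K\subset G$ follows a scheme of inclusions due to Nikonorov \cite{N} and $K$ projects onto at least four simple factors of $G$. This covers most, but not all, of the known examples. On the Ledger-Obata space $F^m/\Delta F$, they obtain coindex $\geq m-2$ for $m\leq 11$ and $\geq m-3$ otherwise.
\end{enumerate}

We remove all these hypotheses. Let $g$ be any normal Einstein metric and let $m$ be the number of simple factors of $G$. We prove in \S\ref{normal-sec} (Theorem \ref{normal}) that $G$ is semisimple and
\begin{equation}\label{A-intro}
\coind_G(g)\geq m-\ell_0-1,
\end{equation}
where $\ell_0$ is the number of direct factors of the pair $(\ggo,\kg)$ of the form $(\fg\oplus\fg,\Delta\fg)$, $\fg$ simple. In particular, {\it every normal Einstein metric with $G$ non-simple is $G$-unstable, unless $(\ggo,\kg)=(\fg\oplus\fg,\Delta\fg)$}. The search for stable normal Einstein manifolds therefore does not depend on the open classification problem.

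The bound \eqref{A-intro} fails for general naturally reductive metrics, as the round sphere $S^{4n+3}$ with $G=\Spe(n+1)\times\Spe(1)$ shows. We prove in \S\ref{natred-sec} (Theorem \ref{natred}) that only factors which are not needed for transitivity can be lost: for any naturally reductive Einstein metric, {\it $G$ has a transitive semisimple normal subgroup with $s$ simple factors, where}
\begin{equation}\label{B-intro}
\coind_G(g)\geq s-1.
\end{equation}
Thus $g$ is unstable unless a simple group of isometries acts transitively. For instance, it is unstable whenever $\pi_3(M)$ is not cyclic.

Both proofs rest on a formula for $\lic_\pg$, given in \S\ref{formula-sec}, which allows multiplicities in the isotropy representation. On suitable tensors, it splits the Hessian into one term for each simple ideal of $\kg$ and one for its center. The Einstein condition then controls each term separately (see \S\ref{einstein-sec}). In the normal case, the tensors are the infinitesimal changes of the bi-invariant metric on $G$, that is, infinitesimal Cheeger deformations. Rescaling the factors of a product base in order to bound a coindex is an idea used by C. Wang and M. Wang \cite{WW} for certain fiber bundles, including torus bundles.

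In \S\ref{ex-sec}, we compute the whole spectrum of $\lic_\pg$ on Ledger-Obata spaces. The coindex is exactly $m-1$, so \eqref{A-intro} is sharp for every $m\geq 3$. We also settle the family $\SO(4n^2)/\Spe(n)\times\Spe(n)$, which was left out in \cite{LL}.

Finally, it is asked in \cite[\S1]{L} whether a given $G$ can admit two non-homothetic $G$-stable Einstein metrics. We show in \S\ref{two-sec} (Theorem \ref{two}) that this happens on $\Spe(7)/(\Spe(1)^7\rtimes\ZZ_7)$. The isotropy group is disconnected, as is allowed in \cite{L}. We do not know of an example with $K$ connected, nor whether \eqref{B-intro} holds without natural reductivity.

\section{Naturally reductive spaces}\label{pre-sec}

Let $g$ be naturally reductive with respect to $G$ and $\ggo=\kg\oplus\pg$. This means that $\ad_\pg X:=\proy_\pg\circ\ad X|_\pg$ is skew-symmetric relative to $\la\cdot,\cdot\ra:=g_o$ for all $X\in\pg$.

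\subsection{Second variation}
Invariant symmetric $2$-tensors are identified with the space $\sym(\pg)^K$ of self-adjoint maps of $\pg$ which commute with $\Ad(K)$. We use the following facts from \cite[\S\S4--5]{L}. If $\kil_\ggo$ denotes the Killing form, then
\begin{equation}\label{ric}
\ricci(g)(X,X)=-\unc|\ad_\pg X|^2-\unm\kil_\ggo(X,X),\qquad\forall X\in\pg.
\end{equation}
The invariant TT-tensors are the traceless $A\in\sym(\pg)^K$. If $\ricci(g)=\rho g$, then on these tensors $\scalar''_g(A,A)=\rho\tr A^2-\unm\la\lic_\pg A,A\ra$, where
\begin{equation}\label{Lp}
\la\lic_\pg A,A\ra=\unm\sum_r|[\ad_\pg X_r,A]|^2=\unm\sum_{r,s,t}\la[X_r,X_s]_\pg,X_t\ra^2(\lambda_s-\lambda_t)^2.
\end{equation}
Here $\{X_r\}$ is an orthonormal basis of $\pg$ such that $AX_r=\lambda_rX_r$. We use \eqref{Lp} for any $A\in\sym(\pg)$.

\subsection{Kostant's form}\label{kostant-sec}
The subspace $\overline{\ggo}:=\pg+[\pg,\pg]$ is an ideal of $\ggo$. By a theorem of Kostant (see \cite[Theorem 4]{Ko} or \cite[p.4]{DZ}), it carries a non-degenerate $\ad$-invariant symmetric bilinear form $Q$, possibly indefinite, such that $Q(\kg\cap\overline{\ggo},\pg)=0$ and $Q|_\pg=\la\cdot,\cdot\ra$. The metric is {\it normal} if it comes in this way from a positive definite $Q$ on $\ggo$. In that case $\overline{\ggo}=\ggo$, since $\overline{\ggo}^\perp$ is an ideal contained in $\kg$.

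Passing to $\overline{\ggo}$ does not alter \eqref{ric} or \eqref{Lp}, so {\it from now on we write $\ggo$ and $\kg$ for $\overline{\ggo}$ and $\kg\cap\overline{\ggo}$}, while keeping the groups $G$ and $K$. Note that $\kg$ contains no nonzero ideal of $\ggo$. Since $G$ is connected, $\Ad(K)$ preserves $Q$ and every ideal of $\ggo$.

\subsection{The isotropy representation}\label{dec-sec}
Special cases of the following description appear in \cite{N,GL,LW2}. Decompose
$$
\ggo=\zg\oplus\ggo_1\oplus\dots\oplus\ggo_m,\qquad \kg=\kg_0\oplus\kg_1\oplus\dots\oplus\kg_k,
$$
where $\zg$ and $\kg_0$ are the centers and the other summands are simple ideals. Let $\pi_i:\ggo\to\ggo_i$ be the projections. Set $\hg_i:=\pi_i(\kg)$, let $\qg_i$ be its orthogonal complement in $\ggo_i$, and define
$$
d_i:=\dim\qg_i,\quad n_\alpha:=\dim\kg_\alpha,\quad n_{i\alpha}:=\dim\pi_i(\kg_\alpha),\quad S_\alpha:=\{i:n_{i\alpha}\neq0\}.
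$$
The subalgebra $\zg\oplus\hg_1\oplus\dots\oplus\hg_m$ is the direct sum of its ideals
$$
\lgo_0:=\zg\oplus\bigoplus_i\pi_i(\kg_0),\qquad \lgo_\alpha:=\bigoplus_i\pi_i(\kg_\alpha),\quad\alpha\geq1.
$$
These are pairwise $Q$-orthogonal, because a semisimple subalgebra is orthogonal to its centralizer. If $\pg_\alpha$ is the $Q$-orthogonal complement of $\kg_\alpha$ in $\lgo_\alpha$, then we have the orthogonal decomposition
\begin{equation}\label{dec}
\pg=\qg_1\oplus\dots\oplus\qg_m\oplus\pg_0\oplus\dots\oplus\pg_k.
\end{equation}

Define constants by $-\kil_\ggo|_{\ggo_i}=b_iQ|_{\ggo_i}$ and $-\kil_\kg|_{\kg_\alpha}=\kappa_\alpha Q|_{\kg_\alpha}$, with $\kappa_0:=0$. For $\alpha\geq1$ and $i\in S_\alpha$, define $c_{i\alpha}$ and the {\it Killing ratio} $a_{i\alpha}\in(0,1]$ (cf.\ \cite{DZ}) by
$$
Q(\pi_iZ,\pi_iZ)=c_{i\alpha}Q(Z,Z),\qquad \kil_\kg(Z,Z)=a_{i\alpha}\kil_\ggo(\pi_iZ,\pi_iZ),\qquad\forall Z\in\kg_\alpha.
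$$
Then
\begin{equation}\label{kappa}
\sum_{i\in S_\alpha}c_{i\alpha}=1,\qquad \kappa_\alpha=a_{i\alpha}b_ic_{i\alpha}\neq0.
\end{equation}
We record three elementary facts.

\begin{enumerate}[{\small $\bullet$}]
\item $a_{i\alpha}=1$ if and only if $\pi_i(\kg_\alpha)=\ggo_i$, and then $i$ belongs to no other $S_\beta$. This happens for some $\alpha$ if and only if $d_i=0$.
\item If $d_i>0$, then $b_i>0$, since $\qg_i\subset\pg$.
\item If $\kappa_\alpha>0$, then $Q>0$ on $\lgo_\alpha=\kg_\alpha\oplus\pg_\alpha$, so $b_i,c_{i\alpha}>0$ for all $i\in S_\alpha$.
\end{enumerate}

Finally, set $e_{i\alpha}:=1-a_{i\alpha}$ for $\alpha\geq 1$, $e_{i0}:=1$ and $\beta_i(X):=-\kil_\ggo(\pi_iX,\pi_iX)\geq0$. Comparing the Killing forms of $\ggo_i$ and $\hg_i$ gives
\begin{equation}\label{adq}
\big|\ad X|_{\qg_i}\big|^2=e_{i\alpha}\beta_i(X),\qquad\forall X\in\lgo_\alpha,\quad i\in S_\alpha.
\end{equation}
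Sums involving both $i$ and $\alpha$ are always restricted to $i\in S_\alpha$. When $\alpha$ is fixed, we often drop it from the notation.

\subsection{The Casimir operator}
Let $\cas:=-\sum\ad Z_r\ad Z^r$, where $\{Z_r\}$ and $\{Z^r\}$ are $Q$-dual bases of $\kg$. Since each $\pi_i$ is $\kg$-equivariant, $\cas=\kappa_\alpha I$ on $\lgo_\alpha$. The next lemma is classical for standard metrics (see \cite{WZ1}).

\begin{lemma}\label{casimir}
For all $X\in\pg$ and $i=1,\dots,m$,
$$
\ricci(g)(X,X)=-\unc\kil_\ggo(X,X)+\unm\la\cas X,X\ra,\qquad d_i\geq2\sum_\alpha e_{i\alpha}n_{i\alpha}.
$$
\end{lemma}

\begin{proof}
Computing $\tr(\ad X)^2$ in blocks relative to $\kg\oplus\pg$, we get
$$
-\kil_\ggo(X,X)=|\ad_\pg X|^2+2\sum Q([X,Z_r],[X,Z^r])=|\ad_\pg X|^2+2\la\cas X,X\ra,
$$
and the first formula follows from \eqref{ric}. Now apply the displayed identity to $\ggo_i=\hg_i\oplus\qg_i$ with the form $-\kil_{\ggo_i}$, and sum over an orthonormal basis of $\qg_i$. This gives $d_i\geq2\sum|\ad Z|_{\qg_i}|^2$, where $Z$ runs over a $-\kil_{\ggo_i}$-orthonormal basis of $\hg_i$. The inequality follows from \eqref{adq}.
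\end{proof}

\section{A formula for $\lic_\pg$ in terms of Killing ratios}\label{formula-sec}

For $x\in\RR^m$, we consider
$$
P_x:=\proy_\pg\circ\sum x_i\pi_i\big|_\pg\in\sym(\pg)^K.
$$
This operator preserves \eqref{dec} and equals $x_iI$ on $\qg_i$. For $\alpha\geq1$, we set
$$
\sigma_\alpha:=\sum_ib_ic_{i\alpha}-2\kappa_\alpha,\qquad
\Var_\alpha(x):=\sum_ic_{i\alpha}x_i^2-\Big(\sum_ic_{i\alpha}x_i\Big)^2=\sum_{i<j}c_{i\alpha}c_{j\alpha}(x_i-x_j)^2.
$$

\begin{proposition}\label{formula}
Suppose that $A\in\sym(\pg)$ equals $x_iI$ on each $\qg_i$ and restricts to $A_\alpha\in\sym(\pg_\alpha)$ on each $\pg_\alpha$. Then $\la\lic_\pg A,A\ra=\Lambda_0+\dots+\Lambda_k$, where $\Lambda_\alpha$ depends only on $A_\alpha$ and $x|_{S_\alpha}$, and the following holds.
\begin{enumerate}[{\rm (i)}]
\item If $A_\alpha=0$, then $\Lambda_\alpha=\sum_ie_{i\alpha}\tau_{i\alpha}x_i^2$, where $\tau_{i\alpha}$ is the trace of the quadratic form $\beta_i|_{\pg_\alpha}$.
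\item If $A_\alpha=yI$ and $x_i=y$ for all $i\in S_\alpha$, then $\Lambda_\alpha=0$.
\item If $\kappa_\alpha>0$ and $A_\alpha=P_x|_{\pg_\alpha}$, then
$$
\Lambda_\alpha=n_\alpha\sigma_\alpha\Var_\alpha(x),\qquad
\tr A_\alpha^2=n_\alpha\Big(\sum_i(1-c_{i\alpha})x_i^2-\Var_\alpha(x)\Big).
$$
\end{enumerate}
\end{proposition}

\begin{remark}
The way in which $\qg_i$ decomposes under $K$ plays no role. This is what makes a classification unnecessary.
\end{remark}

\begin{proof}
The $\lgo_\alpha$ are commuting, mutually orthogonal subalgebras which are orthogonal to every $\qg_i$, and the $\ggo_i$ are mutually orthogonal ideals. Hence, up to order, the only nonzero components of the $3$-form $Q([\cdot,\cdot],\cdot)$ on \eqref{dec} are of type $(\qg_i,\qg_i,\qg_i)$, $(\pg_\alpha,\qg_i,\qg_i)$ or $(\pg_\alpha,\pg_\alpha,\pg_\alpha)$. The first type does not contribute to \eqref{Lp}. By \eqref{adq}, the other two contribute
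\begin{equation}\label{Lambda}
\Lambda_\alpha:=\sum_{i,r}e_{i\alpha}\beta_i(X_r)(\lambda_r-x_i)^2+\unm\sum_{r,s,t}Q([X_r,X_s],X_t)^2(\lambda_s-\lambda_t)^2,
\end{equation}
where $\{X_r\}$ is now an orthonormal eigenbasis of $A_\alpha$. Parts (i) and (ii) follow.

In (iii) we may assume that $|S|\geq2$, since otherwise everything vanishes. Endow $\RR^S$ with the componentwise product and the inner product $(v,w):=\sum c_iv_iw_i$. Let $V$ be the orthogonal complement of the unit vector $\uno=(1,\dots,1)$. The vectors $Z_v:=\sum v_i\pi_iZ$, $Z\in\kg_\alpha$, satisfy
\begin{equation}\label{Zv}
Q(Z_v,W_w)=(v,w)Q(Z,W),\qquad [Z_v,W_w]=[Z,W]_{vw},
\end{equation}
and they identify $\pg_\alpha$ with $V\otimes\kg_\alpha$. Then $A_\alpha=\overline{A}\otimes I$, where $\overline{A}v=xv-(x,v)\uno$ is the compression to $V$ of multiplication by $x$. Therefore $\tr\overline{A}^2=\sum x_i^2-2(x,x)+(x,\uno)^2$, which is the second formula.

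Neither $\Lambda_\alpha$ nor $\Var(x)$ changes when a constant is added to $x$, so for the first formula we may take $x\in V$. Then $\Var(x)=(x,x)$. Let $u,v,w$ run over an orthonormal eigenbasis of $\overline{A}$. The eigenvalue equation $(x-\lambda_v\uno)v=(x,v)\uno$ gives
$$
(x_i-\lambda_v)^2v_i^2=(x,v)^2,\qquad (\lambda_v-\lambda_w)vw=(x,w)v-(x,v)w.
$$
Since $\beta_i(Z_v)=b_ic_iv_i^2$ for a unit vector $Z$, the first sum in \eqref{Lambda} equals
$$
n_\alpha\sum_ie_ib_ic_i\,(x,x)=n_\alpha\Big(\sum_ib_ic_i-|S|\kappa\Big)(x,x).
$$
The squares of the structure constants of $\kg_\alpha$ in an orthonormal basis add up to $n_\alpha\kappa$. By \eqref{Zv}, the second term in \eqref{Lambda} is therefore
$$
\unm n_\alpha\kappa\sum_{u,v,w}\big(u,(x,w)v-(x,v)w\big)^2=n_\alpha\kappa(\dim V-1)(x,x)=n_\alpha\kappa(|S|-2)(x,x).
$$
Adding the two expressions concludes the proof.
\end{proof}

\section{The Einstein condition}\label{einstein-sec}

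In \S\S\ref{einstein-sec}--\ref{natred-sec} we assume that $g$ is Einstein and scale it so that $\rho=\unc$. We set
$$
u_i:=1-b_i,\qquad \Phi(A):=\tr A^2-2\la\lic_\pg A,A\ra.
$$
Since $\Phi=4\scalar''_g$ on the hyperplane of traceless operators, we have that
\begin{equation}\label{crit}
\Phi>0\ \text{on an $s$-dimensional subspace of }\sym(\pg)^K\quad\Longrightarrow\quad\coind_G(g)\geq s-1.
\end{equation}

\begin{lemma}\label{einstein}
The following holds.
\begin{enumerate}[{\rm (i)}]
\item $2\cas=u_iI$ on $\qg_i$, and $\sum_i\beta_i(X)=(1-2\kappa_\alpha)|X|^2$ for all $X\in\pg_\alpha$, $\alpha\geq 0$.
\item If $\alpha\geq1$ and $S_\alpha=\{i,j\}$, $i\ne j$, then $c_jb_i+c_ib_j=1-2\kappa$.
\item If $\alpha\geq1$ and $|S_\alpha|\geq3$, then $b_i=1-2\kappa$ for all $i\in S_\alpha$, and $0<\kappa\leq\tfrac15$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{casimir}. For $\alpha\geq1$, the description $\pg_\alpha=V\otimes\kg_\alpha$ and \eqref{Zv} are valid for either sign of $\kappa$, the form $(\cdot,\cdot)$ being non-degenerate on $\RR^S$. If $\epsilon_i:=b_i-1+2\kappa$, then (i) says that $(\epsilon v,w)=0$ for all $v,w\in V$.

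Given $i\neq j$ in $S$, let $v\in V$ have entries $v_i=c_j$, $v_j=-c_i$ and zero elsewhere. The equation $(\epsilon v,v)=0$ gives (ii). Moreover, $\epsilon v$ is orthogonal to $V$ and so it is a multiple of $\uno$. If $|S|\geq3$, then it has a zero entry, and thus $\epsilon_i=0$. It now follows from \eqref{kappa} that $\gamma:=\kappa/(1-2\kappa)$ satisfies $\gamma\sum 1/a_i=1$. Hence $0<\gamma\leq\tfrac13$, that is, $0<\kappa\leq\tfrac15$.
\end{proof}

The following estimate is used in both main theorems.

\begin{lemma}\label{three}
If $\alpha\geq1$, $|S_\alpha|\geq3$ and $x|_{S_\alpha}\neq0$, then
$$
(1+2\sigma)\Var(x)<\sum_i\big(1-c_i+e_i\min\{2,\tfrac{1}{a_i}\}\big)x_i^2.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{einstein}, (iii), $\nu:=1+2\sigma=3-8\kappa$ lies in $(0,3)$, and $a_ic_i=\gamma=\kappa/(1-2\kappa)$. We also have that $2\nu\gamma<1$, as this is equivalent to $(4\kappa-1)^2>0$. Using that $(x_i-x_j)^2\leq2x_i^2+2x_j^2$, we get $\Var(x)\leq2\sum c_i(1-c_i)x_i^2$. Now
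$$
2\nu c_i(1-c_i)-(1-c_i)<2\nu(1-c_i)(c_i-\gamma)=2\nu c_i(1-c_i)e_i.
$$
It only remains to note that $2\nu c_i(1-c_i)\leq\nu/2<2$ and $2\nu c_i(1-c_i)\leq2\nu\gamma/a_i<1/a_i$.
\end{proof}

\begin{definition}
A simple ideal $\kg_\alpha$ with $|S_\alpha|=2$ is called {\it pendant} if $\pi_i(\kg_\alpha)=\ggo_i$ for at least one $i\in S_\alpha$, and a {\it group factor} if this holds for both. We denote by $\ell$ the number of pendant ideals and by $\ell_0\leq\ell$ the number of group factors.
\end{definition}

Group factors correspond to the direct factors $(\fg\oplus\fg,\Delta\fg)$ of the pair $(\ggo,\kg)$.

\section{Normal case}\label{normal-sec}

\begin{theorem}\label{normal}
Let $g$ be a normal Einstein metric with $\rho>0$ on $M=G/K$, where $G$ is compact, connected and almost effective. Then $G$ is semisimple and, if it has $m$ simple factors,
$$
\coind_G(g)\geq m-\ell_0-1.
$$
\end{theorem}

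\begin{remark}
Let $H$ be compact simple and let $\lgo\subsetneq\hg$ be a semisimple subalgebra with $r$ simple ideals. Rescaling $-\kil_\hg$ on these ideals by any $t_1,\dots,t_r\in(0,1)$ gives a left-invariant metric which is normal for $H\times L$ (cf.\ \cite[\S7]{L}). If it is Einstein, then its coindex is at least $r$. Under the extra hypotheses of \cite[Proposition 7.2]{L} one has $\dim\mca_1^G=r$, so we recover that result as a case of equality.
\end{remark}

\begin{proof}
Since $Q>0$, we have that $\kappa_\alpha>0$ for all $\alpha\geq 1$. For these $\alpha$, set $\sigma_{i\alpha}:=b_ic_{i\alpha}e_{i\alpha}=b_ic_{i\alpha}-\kappa_\alpha\geq0$. If $S_\alpha=\{i,j\}$, then Lemma \ref{einstein}, (ii) gives $\sigma=b_i+b_j-1$ and $2\sigma_i=c_i(b_i+b_j)+b_i-1$. Thus
\begin{equation}\label{edge}
\sigma=\sigma_i+\sigma_j,\qquad u_i+u_j=1-\sigma,\qquad u_i+2\sigma_i=c_i(1+\sigma).
\end{equation}

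We first show that $u_i>0$ whenever $\hg_i\neq0$. If $d_i>0$, then $u_iI=2\cas|_{\qg_i}\geq0$. Equality would give $[\hg_i,\qg_i]=0$ and make $\hg_i$ a proper nonzero ideal of $\ggo_i$. If $d_i=0$, then $\ggo_i=\pi_i(\kg_\alpha)$ for some $\alpha\geq1$, and $|S_\alpha|\geq2$ by almost effectiveness. Hence either $u_i=c_i(1+\sigma)$ by \eqref{edge}, or $u_i=2\kappa$ by Lemma \ref{einstein}, (iii). Both are positive.

Next, let $X\in\pg_0$ have central component $X_\zg$. By Lemma \ref{einstein}, (i),
$$
0=|X|^2-\sum\beta_i(X)=Q(X_\zg,X_\zg)+\sum u_iQ(\pi_iX,\pi_iX).
$$
As $\pi_iX\in\hg_i$, this forces $X=0$. Thus $\pg_0=0$ and $\zg\subset\lgo_0=\kg_0$, so $\zg=0$ and $G$ is semisimple.

Taking the trace of $2\cas|_{\qg_i}=u_iI$ and using \eqref{adq}, we obtain that
$$
u_id_i\geq2\sum_{\alpha\geq1}n_\alpha\sigma_{i\alpha},
$$
where the non-negative contribution of $\kg_0$ has been dropped. Let $J$ be the set of those $i$ for which $\hg_i$ is abelian, and note that $d_i>0$ for $i\in J$. It follows from Proposition \ref{formula}, (iii) that
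\begin{equation}\label{sum1}
\Phi(P_x)\geq\sum_{i\in J}d_ix_i^2+\sum_{\alpha\geq1}n_\alpha\Psi_\alpha(x),
\end{equation}
where
$$
\Psi_\alpha(x):=\sum_i\Big(1-c_{i\alpha}+\frac{2\sigma_{i\alpha}}{u_i}\Big)x_i^2-(1+2\sigma_\alpha)\Var_\alpha(x).
$$
We claim that $\Psi_\alpha$ is positive definite on $\RR^{S_\alpha}$ unless $\kg_\alpha$ is a group factor.

\begin{enumerate}[{\small $\bullet$}]
\item If $S_\alpha=\{i\}$, then $\Psi_\alpha=2\sigma_ix_i^2/u_i$, and $\sigma_i>0$ because $\kg_\alpha\neq\ggo_i$.

\item If $|S_\alpha|\geq3$, then $2\sigma_i/u_i=b_ic_ie_i/\kappa=e_i/a_i$, and Lemma \ref{three} applies.

\item If $S_\alpha=\{i,j\}$, then by \eqref{edge},
$$
1-c_i+\frac{2\sigma_i}{u_i}=\frac{c_i(u_j+2\sigma)}{u_i}\geq\frac{c_i(u_j+2\sigma_j)}{u_i}=\frac{c_ic_j(1+\sigma)}{u_i},
$$
and likewise for $j$. The Cauchy-Schwarz inequality gives $(x_i-x_j)^2\leq(1-\sigma)\big(x_i^2/u_i+x_j^2/u_j\big)$. Since $1+\sigma-(1+2\sigma)(1-\sigma)=2\sigma^2$, we obtain that
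$$
\Psi_\alpha(x)\geq2\sigma^2c_ic_j\Big(\frac{x_i^2}{u_i}+\frac{x_j^2}{u_j}\Big).
$$
Finally, $\sigma=0$ only if $a_i=a_j=1$.
\end{enumerate}

This proves the claim. For a group factor, $\Psi_\alpha(x)=x_i^2$ when $x_i=x_j$. Let $U\subset\RR^m$ be the subspace defined by these $\ell_0$ equations. Every index belongs to $J$ or to some $S_\alpha$ with $\alpha\geq1$, so \eqref{sum1} gives $\Phi(P_x)>0$ for all nonzero $x\in U$. In particular, $x\mapsto P_x$ is injective on $U$, and the theorem follows from \eqref{crit}.
\end{proof}

\begin{corollary}\label{class}
If a normal Einstein metric with $\rho>0$ is not $G$-unstable, then either $G$ is simple or $(\ggo,\kg)=(\fg\oplus\fg,\Delta\fg)$ with $\fg$ simple. This applies in particular if $g$ is linearly stable, or if it is a local maximum of $\scalar|_{\mca_1^G}$.
\end{corollary}

\begin{proof}
We have that $2\ell_0\leq m\leq\ell_0+1$ and $m\geq 1$, so $(m,\ell_0)$ is $(1,0)$ or $(2,1)$.
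\end{proof}

\section{Naturally reductive case}\label{natred-sec}

When $Q$ is indefinite, the ideals of $\kg$ may contribute to $\tr\cas|_{\qg_i}$ with different signs, and the proof above breaks down. We use instead the bound for $d_i$ in Lemma \ref{casimir}, which does not involve $Q$, and modify the tensors $P_x$.

\begin{theorem}\label{natred}
Let $g$ be an Einstein metric with $\rho>0$ on $M=G/K$, where $G$ is compact, connected and almost effective. Assume that $g$ is naturally reductive with respect to $G$ and $\pg$, and let $m$ be the number of simple ideals of $\pg+[\pg,\pg]$. Then
$$
\coind_G(g)\geq m-\ell-1,
$$
and $G$ has a connected semisimple normal subgroup with $m-\ell$ simple factors which is transitive on $M$.
\end{theorem}

\begin{proof}
For each pendant $\kg_\alpha$, write $S_\alpha=\{i(\alpha),j(\alpha)\}$ with $\pi_{j(\alpha)}(\kg_\alpha)=\ggo_{j(\alpha)}$. The index $j(\alpha)$ lies in no other $S_\beta$. Thus the sum $\ggo'$ of the simple ideals other than the $\ggo_{j(\alpha)}$ has $m-\ell$ summands and contains every $\ggo_{i(\alpha)}$. It follows that $\ggo'+\kg=[\ggo,\ggo]+\kg$. The $Q$-orthogonal complement of this subspace is $\zg\cap\pg$, which is zero because the Ricci tensor vanishes on it by \eqref{ric}. Hence $\ggo'+\kg=\ggo$. The compact normal subgroup with Lie algebra $\ggo'$ therefore has an open orbit, and so it is transitive.

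We now bound the coindex. Call $\alpha$ {\it small} if either $\alpha=0$, or $\kg_\alpha$ is not pendant and $|S_\alpha|\leq2$. We claim that for $\alpha$ small and $i\in S_\alpha$,
\begin{equation}\label{tau}
e_{i\alpha}>0,\qquad \tau_{i\alpha}\leq n_{i\alpha},\qquad\text{and}\qquad\tau_{i\alpha}<n_{i\alpha}\quad\text{if }\alpha\geq1.
\end{equation}
Indeed, if $\alpha\geq1$, then $a_{i\alpha}<1$ for all $i\in S_\alpha$, so $d_i>0$ and $b_i>0$. By \eqref{kappa}, all the $c_{i\alpha}$ have the sign of $\kappa_\alpha$, and hence $\kappa_\alpha>0$. On the other hand, for any $\alpha$, the form $\beta_i|_{\pg_\alpha}\geq 0$ has rank at most $n_{i\alpha}$, and its eigenvalues are at most $1-2\kappa_\alpha$ by Lemma \ref{einstein}, (i). This gives \eqref{tau}.

Let $U\subset\RR^m$ be the $(m-\ell)$-dimensional subspace defined by $x_{i(\alpha)}=x_{j(\alpha)}$ for all pendant $\kg_\alpha$. For $x\in U$, let $A_x$ be zero on $\pg_\alpha$ for $\alpha$ small, and equal to $P_x$ on all the other summands of \eqref{dec}. The group $\Ad(K)$ permutes the $\pg_\alpha$ and preserves smallness, so $A_x\in\sym(\pg)^K$. We write
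\begin{equation}\label{sum2}
\Phi(A_x)=\sum_i\Big(d_i-2\sum_\alpha e_{i\alpha}n_{i\alpha}\Big)x_i^2+\sum_\alpha\Theta_\alpha,\qquad
\Theta_\alpha:=\tr A_\alpha^2-2\Lambda_\alpha+2\sum_ie_{i\alpha}n_{i\alpha}x_i^2.
\end{equation}
The terms of the first sum are non-negative by Lemma \ref{casimir}. For the others, Proposition \ref{formula} gives the following.

\begin{enumerate}[{\small $\bullet$}]
\item If $\alpha$ is small, then $\Theta_\alpha=2\sum_ie_{i\alpha}(n_{i\alpha}-\tau_{i\alpha})x_i^2$.
\item If $\kg_\alpha$ is pendant, then $\Lambda_\alpha=0$ and $\Theta_\alpha\geq n_\alpha x_{i(\alpha)}^2=n_\alpha x_{j(\alpha)}^2$.
\item If $\alpha\geq1$ and $|S_\alpha|\geq3$, then $\Theta_\alpha=n_\alpha\big(\sum_i(1-c_i+2e_i)x_i^2-(1+2\sigma)\Var(x)\big)$.
\end{enumerate}

By \eqref{tau} and Lemma \ref{three}, every $\Theta_\alpha$ is non-negative, and for $\alpha\geq1$ it vanishes only if $x|_{S_\alpha}=0$.

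Suppose that $\Phi(A_x)=0$ and $x_i\neq0$ for some $i$. Then $\hg_i=\pi_i(\kg_0)$ is abelian, $d_i=2n_{i0}$ and $\tau_{i0}=n_{i0}$. Thus $\dim\ggo_i=3\dim\hg_i\leq3\operatorname{rk}\ggo_i$, which forces $\ggo_i=\sug(2)$, $d_i=2$ and $\tau_{i0}=n_{i0}=1$. If $\{Y_1,Y_2\}$ is an orthonormal basis of $\qg_i$, then $\sum|\ad_\pg Y_r|^2=2\tau_{i0}=2$ by \eqref{adq}. Formula \eqref{ric} then gives $\unm=-\unm+b_i$, that is, $b_i=1$.

Take $H\in\hg_i$ with $Q(H,H)=1$ and let $X:=\proy_\pg H\in\pg_0$. For any $Y\in\pg_0$ we have that $\pi_iY=\la Y,X\ra H$, so $|X|^2=\tau_{i0}=1$. Therefore $\pi_iX=H$ and $\beta_i(X)=1$, and Lemma \ref{einstein}, (i) implies that $\pi_jX=0$ for all $j\neq i$. Hence $H-X\in\zg\cap\kg=0$. But then $H\in\pg$ is orthogonal to $\kg$, which contradicts $0\neq H\in\pi_i(\kg)$.

We conclude that $\Phi(A_x)>0$ for all nonzero $x\in U$, and \eqref{crit} finishes the proof.
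\end{proof}

\begin{corollary}\label{pi3}
Under the hypotheses of Theorem \ref{natred}, the group $\pi_3(M)$ can be generated by $\coind_G(g)+1$ elements. If $g$ is not $G$-unstable, then a simple normal subgroup of $G$ is transitive on $M$.
\end{corollary}

\begin{remark}
A product of $s$ round $2$-spheres has coindex $s-1$ and $\pi_3=\ZZ^s$, so this bound and \eqref{B-intro} are sharp.
\end{remark}

\begin{proof}
Write $M=G'/K'$, where $G'$ is the subgroup given by the theorem. The sequence $\ZZ^{m-\ell}=\pi_3(G')\to\pi_3(M)\to\pi_2(K')=0$ is exact, and $m-\ell\leq\coind_G(g)+1$.
\end{proof}

\section{Two standard infinite families}\label{ex-sec}

In this section $Q=-\kil_\ggo$. By Lemma \ref{casimir}, the standard metric is Einstein when $\cas|_\pg=\chi I$ for some $\chi\in\RR$, and then $2\rho=\unm+\chi$.

\subsection{Ledger-Obata spaces}
Let $M=F^m/\Delta F$, where $F$ is compact, connected and simple and $m\geq3$. Here $\pg=V\otimes\fg$ and $c_i=\kappa=\frac1m$, so $2\rho=\unm+\frac1m$.

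\begin{proposition}\label{LO}
On invariant TT-tensors, $\lic_\pg$ has eigenvalues $\frac1m$ and $1-\frac1m$, with multiplicities $m-1$ and $\frac{m(m-3)}{2}$, respectively. Thus the standard metric has coindex $m-1$, and its Hessian is degenerate if and only if $m=4$.
\end{proposition}

\begin{proof}
The elements of $\sym(\pg)^K$ are the maps $A\otimes I$, where $A$ is a symmetric $m\times m$ matrix with zero row sums. Let $\Pi$ be the orthogonal projection of $\RR^m$ onto $V$, let $D_u$ be the diagonal matrix with entries $u_i$, and set $T_u:=\Pi D_u\Pi$. By \eqref{Lp} and \eqref{Zv}, the quadratic form of $\lic_\pg$, divided by $\dim\fg$, is $\frac{1}{2m}\sum_u|[T_u,A]|^2$, where $u$ runs over a $(\cdot,\cdot)$-orthonormal basis of $V$.

Since $[T_\uno,A]=0$, we may instead let $u$ run over $\sqrt m$ times the canonical basis of $\RR^m$. If $f_i$ is the $i$-th column of $\Pi$, this gives
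$$
\unm\sum_i|[f_if_i^t,A]|^2=\big(1-\tfrac1m\big)\tr A^2-\sum_iA_{ii}^2.
$$
Hence $\lic_\pg A=(1-\frac1m)A-T_{(A_{11},\dots,A_{mm})}$. The matrices with zero diagonal therefore have eigenvalue $1-\frac1m$, and their orthogonal complement is $\{T_x:x\in\RR^m\}$. For $x\in V$, the diagonal of $T_x$ is $(1-\frac2m)x$, so $\lic_\pg T_x=\frac1mT_x$. The multiplicities follow by counting dimensions.
\end{proof}

\subsection{The remaining family with $G$ simple}
Corollary \ref{class} reduces the study of normal Einstein metrics which are not $G$-unstable to isotropy irreducible spaces and to the list in \cite{WZ1}. The only family in that list which is not covered by \cite{LL} is the following one.

\begin{proposition}\label{SpSp}
The standard metric on $\SO(4n^2)/\Spe(n)\times\Spe(n)$ is $G$-stable for all $n\geq2$.
\end{proposition}

\begin{proof}
Set $N:=2n$ and let $X^*$ denote the symplectic adjoint of $X\in\mathfrak{gl}_N(\CC)$. Consider $\ag:=\{X^*=-X\}$ and $\sg:=\{X^*=X,\ \tr X=0\}$, so that $\dim\sg/\dim\ag=(N-2)/N$. The Killing form of $\sog(\CC^N\otimes\CC^N)$ is $(N^2-2)\tr XY$. The complexified isotropy representation has two inequivalent irreducible summands, $\ag\otimes\sg$ and $\sg\otimes\ag$, of the same dimension $d$.

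Let $\{Y_r\}$ and $\{Z_r\}$ be bases of $\ag$ and $\sg$ which are orthonormal for the complex bilinear form $\tr XY$. Then $\sum Y_rXY_r=\unm((\tr X)I+X^*)$. The components of $Y_rZ_s$ in $\ag$ and $\sg$ are $\unm(Y_rZ_s\pm Z_sY_r)$, so
$$
\sum(\tr Y_rZ_sY_t)^2=\tfrac{N+2}{4}\dim\sg,\qquad\sum(\tr Y_rZ_sZ_t)^2=-\tfrac N4\dim\sg.
$$
As $\tr[X,Y]Z=2\tr XYZ$ on an orthogonal Lie algebra, the structural constants satisfy
$$
[112]=[122]=\frac{N(N+2)(\dim\sg)^2}{4(N^2-2)}.
$$
By \eqref{Lp}, the only eigenvalue of $\lic_\pg$ on traceless tensors is $4[112]/d=\frac{N^2-4}{N^2-2}\geq\frac67$. On the other hand, $\sum(\ad Y_r)^2$ equals $N+2$ on $\ag$ and $N$ on $\sg$. Thus $\chi=\frac{2N+2}{N(N^2-2)}\leq\frac5{28}$ and $2\rho\leq\frac{19}{28}<\frac67$.
\end{proof}

\section{Two $G$-stable metrics on the same space}\label{two-sec}

Let $G=\Spe(7)$ and $K=\Spe(1)^7\rtimes\ZZ_7$, where $\ZZ_7$ is generated by the cyclic permutation matrix.

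\begin{theorem}\label{two}
The space $M^{84}=G/K$ admits two non-homothetic $G$-stable Einstein metrics. One of them is the standard metric, which is a local maximum of $\scalar|_{\mca_1^G}$ but not a global one.
\end{theorem}

\begin{remark}
Equivalently, the simply connected space $\Spe(7)/\Spe(1)^7$ has two non-homothetic $(\Spe(7)\times\ZZ_7)$-stable Einstein metrics. The finite group removes the unstable directions of the standard metric found in \cite[\S6]{L}.
\end{remark}

\begin{proof}
According to \cite[\S6]{L}, the $\Spe(1)^7$-module $\pg$ is a sum of inequivalent irreducible summands of dimension $4$, one for each edge of the complete graph on $\ZZ_7$. The structural constant of three edges relative to $-\kil_\ggo$ is $\unc$ if they form a triangle, and zero otherwise. The group $\ZZ_7$ has three orbits on edges, given by their cyclic lengths $1,2,3$. Thus $G/K$ is multiplicity-free, its invariant metrics are given by triples $(x_1,x_2,x_3)$ of positive numbers, and $G$-stability means that the Hessian at fixed $x_1x_2x_3$ is negative definite.

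The $35$ triangles form five orbits, with side lengths $(1,1,2)$, $(2,2,3)$, $(3,3,1)$ and twice $(1,2,3)$. The formula $\scalar=\unm\sum\frac{d_i}{x_i}-\unc\sum[ijk]\frac{x_k}{x_ix_j}$ of \cite{WZ2}, applied to the $21$ summands, gives $\scalar=\frac78f$, where
$$
f=\sum_{i\in\ZZ_3}(p_i-t_i-r_i),\qquad p_i:=\frac{14}{x_i},\quad t_i:=\frac{x_{i+1}}{x_i^2},\quad r_i:=\frac{2x_i^2}{x_1x_2x_3}.
$$
The metrics with the same volume as $x$ are $(x_ie^{v_i})$, where $v$ lies in the Euclidean plane $E:=\{v\in\RR^3:\sum v_i=0\}$. On them, $f$ is given by
$$
\varphi(v)=\sum_i\big(p_ie^{-v_i}-t_ie^{v_{i+1}-2v_i}-r_ie^{2v_i}\big).
$$
For $x=(1,1,1)$, the origin is a critical point of $\varphi|_E$ by cyclic symmetry, $\varphi(0)=33$, and $\varphi''_0(w,w)=(14-7-8)|w|^2=-|w|^2$ on $E$. So the standard metric is Einstein and $G$-stable.

\begin{table}
$$
\begin{array}{c|c|c|c|c}
i&p_i&t_i&r_i&\partial_i\varphi(0)=-p_i+2t_i-t_{i-1}-2r_i\\[1mm] \hline\hline\rule{0pt}{14pt}
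1&14&\frac{29}{14}&\frac{392}{1073}&-10.7309\dots\\[2mm] \hline\rule{0pt}{14pt}
2&\frac{196}{29}&\frac{518}{841}&\frac{58}{37}&-10.7333\dots\\[2mm] \hline\rule{0pt}{14pt}
3&\frac{196}{37}&\frac{196}{1369}&\frac{74}{29}&-10.7303\dots\\[2mm] \hline\hline
\end{array}
$$
\caption{Coefficients of $\varphi$ for $x=(1,\frac{29}{14},\frac{37}{14})$.}\label{table1}
\end{table}

Now take $x=(1,\frac{29}{14},\frac{37}{14})$. By Table \ref{table1}, the gradient of $\varphi|_E$ at $0$ has norm less than $0.003$. On the disc $D:=\{v\in E:|v|\leq0.01\}$ we have that $|v_i|\leq\sqrt{2/3}\,|v|<0.009$ and $|v_{i+1}-2v_i|\leq\sqrt{14/3}\,|v|<0.022$. Hence $e^{-v_i}\leq1.01$, and the other six exponentials are at least $0.978$. It follows that for all $v\in D$ and $w\in E$,
\begin{align*}
\varphi''_v(w,w)\leq{}&12.72\,w_1^2+0.70\,w_2^2-4.62\,w_3^2\\
&-2.02(w_2-2w_1)^2-0.60(w_3-2w_2)^2-0.14(w_1-2w_3)^2\\
={}&-\unm|w|^2-\big(0.84\,w_1^2+5.44\,w_1w_2+10.9\,w_2^2\big)\leq-\unm|w|^2,
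\end{align*}
since $5.44^2<4\cdot0.84\cdot10.9$. The outward radial derivative of $\varphi$ on $\partial D$ is therefore at most $0.003-0.005<0$. Thus the maximum of $\varphi|_D$ is attained at an interior point, where the Hessian is negative definite. This point is a $G$-stable Einstein metric.

Finally, $f^3x_1x_2x_3$ is a constant multiple of $(\scalar\cdot\operatorname{vol}^{2/84})^3$, so it is a homothety invariant. It equals $33^3=35937$ for the standard metric. For the second metric it is at least $\varphi(0)^3\cdot\frac{1073}{196}>18.74^3\cdot\frac{1073}{196}>36000$, concluding the proof.
\end{proof}

\end{document}
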